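\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Stability of the curvature measure problem]{The sharp stability threshold for the prescribed curvature measure problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35B35, 53C42}

\begin{document}

\begin{abstract}
In Euclidean and in hyperbolic space, every smooth positive density on $S^n$ is the $(n-k)$-th curvature measure of exactly one $k$-convex star-shaped hypersurface, $1\le k<n$. We determine how this hypersurface behaves when the densities converge only as measures. If the mass of balls of radius $r$ is uniformly $O(r^\alpha)$ with $\alpha>n-k$, the solutions converge in $C^1$. At $\alpha=n-k$ this fails for every smooth limit density, and the solutions can stay in an arbitrarily small ball. We also show that the limits of curvature measures along uniform approximations of a smooth $k$-convex hypersurface are exactly the measures which dominate its own. The main tool is a small-slope theorem of Allard type for the $\sigma_k$ curvature.
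\end{abstract}

\maketitle

\section{Introduction}

Curvature measures are the coefficients of the local Steiner formula. They were defined for sets of positive reach by Federer \cite{Fe}, and in space forms by Kohlmann \cite{Ko}. To decide which measures occur, and to recover a body from its measure, is the counterpart for them of the Christoffel--Minkowski problem \cite{Sc}.

Throughout the paper $n\ge2$, $1\le k\le n-1$, and the ambient space is $\HH^{n+1}$ or $\R^{n+1}$. Its metric in polar coordinates is $d\rho^2+\phi(\rho)^2g_{S^n}$, where $\phi(\rho)=\sinh\rho$ or $\phi(\rho)=\rho$. A \emph{star-shaped hypersurface} is a smooth radial graph $M=\{(\rho(\theta),\theta):\theta\in S^n\}$. It is \emph{$k$-convex} if its principal curvatures $\kappa$ satisfy $\sigma_1(\kappa),\dots,\sigma_k(\kappa)>0$. Writing $M_\beta$ for the part of $M$ over a Borel set $\beta\subset S^n$, the $(n-k)$-th curvature measure is
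\[
C_{n-k}(M,\beta)=\int_{M_\beta}\sigma_k(\kappa)\,d\mu_g .
\]
After the work of Guan--Lin--Ma \cite{GLM} on convex solutions, the problem with regular data was solved by Guan--Li--Li \cite{GLL} in $\R^{n+1}$ and by Yang \cite{Ya} in $\HH^{n+1}$.

\begin{theoremA}[\cite{GLL,Ya}]
For every positive $f\in C^\infty(S^n)$ there is a unique $k$-convex star-shaped hypersurface $M$ with $C_{n-k}(M,\cdot)=f\,d\theta$. Its radial function $\rho_f$ is bounded in $C^{3,1/2}$, and away from zero, in terms of $n$, $k$, $\|f\|_{C^2}$ and $\inf f$.
\end{theoremA}

Later work has extended the curvature estimate behind Theorem A to more general right-hand sides; see for instance \cite{Yan,Ya2}. These estimates involve derivatives of the data. The geometric problem, however, is a problem about measures. For $k=n$ it is solved for general measures, by Alexandrov \cite{Al} in $\R^{n+1}$ and by Bertrand--Castillon \cite{BC} in $\HH^{n+1}$. In that case the solutions are convex, and the curvature measures of convex bodies are weakly continuous.

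For $k<n$ the solutions are in general not convex. There is good reason to expect weak continuity all the same. Trudinger--Wang \cite{TW} proved it for Hessian measures, and Dai--Trudinger--Wang \cite{DTW} and Dai--Wang--Zhou \cite{DWZ} proved it for the measure $\sigma_k\,dx$ of a graph. That measure differs from Federer's by the factor $\sqrt{1+|Du|^2}$. Any attempt to pass from Theorem A to general measures thus meets the following question.

\medskip
\noindent{\it Question:} If $f_j\wk f$, that is, $f_j\,d\theta\to f\,d\theta$ weakly as measures, does $\rho_{f_j}$ converge to $\rho_f$?
\medskip

The answer depends on how much the data concentrate. For $0\le\alpha\le n$ put
\[
[f]_\alpha=\sup\ r^{-\alpha}\int_{B_r}f\,d\theta ,
\]
the supremum being over all geodesic balls $B_r\subset S^n$. Our main theorem is the following.

\begin{theorem}\label{T1}
Let $f\in C^\infty(S^n)$ be positive.
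\begin{enumerate}
\item[(a)] Let $\alpha>n-k$. If $f_j$ are smooth and positive, $f_j\wk f$ and $\sup_j[f_j]_\alpha<\infty$, then $\rho_{f_j}\to\rho_f$ in $C^1(S^n)$.
\item[(b)] Let $f_0$ be smooth with $0<f_0\le f$, and let $\varepsilon>0$. There are smooth positive $f_j$ with $f_j\wk f$ and $\sup_j[f_j]_{n-k}<\infty$ such that
\[
\rho_{f_0}\le\rho_{f_j}\le\rho_{f_0}+\varepsilon\qquad\text{for all }j .
\]
\end{enumerate}
\end{theorem}

Taking $f_0$ to be a small constant in (b), we can keep all the solutions in an arbitrarily small ball. So stability holds if and only if $\alpha>n-k$. The critical exponent is the one realized by the curvature measures of polytopes.

Part (b) shows that curvature measure can be lost in a limit. The next theorem says exactly what can happen.

\begin{theorem}\label{T2}
Let $M$ be a $k$-convex star-shaped hypersurface and $\mu$ a finite Borel measure on $S^n$. The following are equivalent.
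\begin{enumerate}
\item[(i)] There are $k$-convex star-shaped hypersurfaces $M_j$ whose radial functions converge uniformly to that of $M$, with $C_{n-k}(M_j,\cdot)\wk\mu$.
\item[(ii)] $\mu\ge C_{n-k}(M,\cdot)$.
\end{enumerate}
For any sequence as in (i), $C_{n-l}(M_j,\cdot)\wk C_{n-l}(M,\cdot)$ for $0\le l<k$.
\end{theorem}

Thus on $k$-convex hypersurfaces the measure $C_{n-k}$ is lower semicontinuous everywhere and continuous nowhere. In particular, the theory of \cite{TW,DWZ} has no analogue for it.

The crucial step for Theorem \ref{T1}(a) is a local gradient estimate. For a function $u$ on a domain of $\R^n$, let $\sigma_k[u]$ be the $\sigma_k$ curvature of its Euclidean graph, signed so that convex functions have nonnegative curvatures. We call $u$ $k$-convex if its graph is.

\begin{theorem}\label{T3}
For $\alpha>n-k$ and $0<\eta\le\frac12$ there is $\varepsilon=\varepsilon(n,k,\alpha,\eta)>0$ with the following property. Let $u$ be smooth and $k$-convex in $B_1\subset\R^n$, with $|Du|\le1$, $|u|\le\varepsilon$, and
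\[
\int_{B_s(y)}\sigma_k[u]\,dx\le\varepsilon s^\alpha\qquad\text{whenever }B_s(y)\subset B_1 .
\]
Then $|Du(0)|\le2\eta$.
\end{theorem}

For $k=1$ this is a case of Allard's theorem \cite{All}. For $k\ge2$ the operator is degenerate, and the conclusion cannot be improved to a H\"older estimate for $Du$, since a convex crease has $\sigma_k=0$. The potential estimates of Labutin \cite{La} for Hessian equations use that sums of admissible functions are admissible, which fails for curvature operators. We instead combine doubling of variables with a concave modulus, as in Ishii--Lions \cite{IL}, with an integral comparison principle in the spirit of \cite{TW,DWZ}. The examples for Theorem \ref{T1}(b) put mass on many small balls of a critical radius, an idea borrowed from Cioranescu--Murat \cite{CM}.

We do not obtain a full analogue of Alexandrov's theorem. Theorem \ref{T1}(a) does give an a priori $C^1$ bound for all data with $[\,\cdot\,]_\alpha\le\Lambda$ in a weak neighborhood of $f$. For $n-k<\alpha<n$ and large $\Lambda$ this neighborhood contains singular measures, and the solutions for their mollifications subconverge to Lipschitz hypersurfaces. We do not prove that the limit is unique when the measure is singular.

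Section 2 collects facts on elementary symmetric functions. Section 3 contains the equation and two comparison principles, and Section 4 the $C^1$ estimate. The two parts of Theorem \ref{T1} are proved in Sections 5 and 6, and Theorem \ref{T2} in Section 7.

\section{Preliminaries}

Let $\Gamma_k$ be the set of symmetric matrices $W$ with $\sigma_1(W),\dots,\sigma_k(W)>0$. The Newton tensors are $T_0=I$ and $T_l=\sigma_l(W)I-T_{l-1}W$. They satisfy
\[
\tr T_l=(n-l)\sigma_l,\qquad T_l:W=(l+1)\sigma_{l+1},\qquad T_l(e,e)=\sigma_l(W|_{e^\perp})\quad(|e|=1),
\]
and $T_l$ is the derivative of $\sigma_{l+1}$. We use the following standard facts \cite{CNS}. The set $\Gamma_k$ is an open convex cone, stable under adding nonnegative matrices, and $\sigma_k=0$ on its boundary. On $\Gamma_k$ the function $\sigma_k^{1/k}$ is concave, hence superadditive, and $T_l>0$ for $l<k$. In particular, for $W\in\Gamma_k$ we have $|T_l|\le n\sigma_l$ for $l<k$, and the restriction of $W$ to a hyperplane lies in $\Gamma_{k-1}$.

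\begin{lemma}\label{L1}
If $W\in\Gamma_k$ has eigenvalues $\kappa_i$ and $l<k$, then $|\kappa_{i_1}\cdots\kappa_{i_l}|\le C(n)\sigma_l$ for distinct $i_1,\dots,i_l$.
\end{lemma}

\begin{proof}
Let $(\kappa|i)\in\Gamma_{k-1}$ be $\kappa$ with $\kappa_i$ omitted. Since $0<\sigma_l(\kappa|i)\le n\sigma_l$, we have $|\kappa_i|\sigma_{l-1}(\kappa|i)=|\sigma_l-\sigma_l(\kappa|i)|\le n\sigma_l$. Apply induction on $l$ to $(\kappa|i)$.
\end{proof}

The next lemma is a form of an inequality of Chou--Wang \cite{CW}.

\begin{lemma}\label{L2}
If $W\in\Gamma_k$, $|e|=1$ and $W(e,e)\le-a<0$, then $W+a(e\otimes e-\frac1nI)\in\Gamma_k$.
\end{lemma}

\begin{proof}
We claim that $T_{k-1}(e,e)\ge\sigma_{k-1}$ at every $S\in\Gamma_k$ with $S(e,e)\le0$. This is trivial for $k=1$. For $k\ge2$, let $\mathcal R$ be the reflection in $e^\perp$ and $S'=S|_{e^\perp}$. By concavity,
\[
\sigma_{k-1}(S)\le\sigma_{k-1}\big(\tfrac12(S+\mathcal RS\mathcal R)\big)=\sigma_{k-1}(S')+S(e,e)\sigma_{k-2}(S')\le\sigma_{k-1}(S'),
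\]
which is the claim. Hence $T_{k-1}(e,e)\ge\frac1n\tr T_{k-1}$. Along the segment $W+s(e\otimes e-\frac1nI)$, $0\le s\le a$, the $(e,e)$ entry is nonpositive. So $\sigma_k$ is nondecreasing while the segment is in $\Gamma_k$, and the segment cannot leave $\Gamma_k$.
\end{proof}

On a hypersurface with outer unit normal $\nu$ and second fundamental form $h$, the tensors $T_l=T_l(h)$ are divergence free \cite{Re}. Therefore
\begin{equation}\label{div}
l\int\sigma_l\la Y,\nu\ra\,d\mu_g=\int T_{l-1}:\bar\nabla Y\,d\mu_g
\end{equation}
for every ambient vector field $Y$ with compact support on the hypersurface. The contraction is taken over the tangent space.

We shall also need the solution of the Dirichlet problem on small balls.

\begin{theoremB}[\cite{Iv,ILT}]
Let $B\subset\R^n$ be a ball of radius $s$, let $\varphi\in C^\infty(\partial B)$, and let $0<\delta<1/s$. There is a $k$-convex $v\in C^\infty(B)\cap C(\bar B)$ with $\sigma_k[v]=\delta^k$ in $B$ and $v=\varphi$ on $\partial B$.
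\end{theoremB}

The hypotheses of those papers hold because $k<n$, because $\delta^k<\binom{n-1}{k}s^{-k}=\sigma_k(\partial B)$, and because a spherical cap of radius $1/\delta$ is a subsolution.

\section{The equation and two comparison principles}

As in \cite{Ya}, define $\gamma$ by $d\gamma=d\rho/\phi$. So $\gamma=\log\rho$ in $\R^{n+1}$, and $\gamma=\log\tanh(\rho/2)<0$ in $\HH^{n+1}$. We regard $\phi$ and $\phi'=d\phi/d\rho\ge1$ as nondecreasing functions of $\gamma$. For the graph of a function $\gamma$ on $S^n$ put
\[
\omega=\sqrt{1+|\nabla\gamma|^2},\qquad \hat g=g_{S^n}+d\gamma\otimes d\gamma,
\]
and let $B[\gamma]$ be the matrix of the form $\phi'\hat g-\nabla^2\gamma$ in a $\hat g$-orthonormal frame. The principal curvatures are the eigenvalues of $B[\gamma]/(\phi\omega)$, and $d\mu_g=\phi^n\omega\,d\theta$. Hence the density of $C_{n-k}$ is
\begin{equation}\label{eq}
F[\gamma]=\phi^{n-k}\omega^{1-k}\sigma_k(B[\gamma]).
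\end{equation}
We call $\gamma$ \emph{admissible} if $B[\gamma]\in\Gamma_k$, and write $\gamma_f$ for the solution in Theorem A. Since $d\log\phi/d\gamma=\phi'\ge1$, for admissible $\gamma$ and a constant $s\ge0$ the function $\gamma+s$ is admissible, as long as it defines a graph, and
\begin{equation}\label{shift}
F[\gamma+s]\ge e^sF[\gamma].
\end{equation}

\begin{lemma}\label{L3}
Let $\gamma$ be smooth and admissible on $S^n$. Let $\bar\gamma\in C^1(S^n)$ be $C^2$ up to each side of finitely many disjoint smooth hypersurfaces. If $\bar\gamma$ is admissible and $F[\bar\gamma]\ge F[\gamma]$ on each side, then $\gamma\le\bar\gamma$.
\end{lemma}

\begin{proof}
At a positive maximum of $\gamma-\bar\gamma$ the gradients agree and $\nabla^2\gamma\le\nabla^2\bar\gamma$. On an interface this holds for a one-sided Hessian, because a quadratic form that is nonpositive on a half-space is nonpositive. So $B[\gamma]\ge B[\bar\gamma]$ and $\phi(\gamma)>\phi(\bar\gamma)$, which gives $F[\gamma]>F[\bar\gamma]$.
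\end{proof}

The second principle is an integral one. We realize $\HH^{n+1}$ as the hyperboloid in Minkowski space. Given a point $P$ and a unit tangent vector $a$ at $P$, the \emph{translation field} with $E(P)=a$ is $E=a$ in $\R^{n+1}$, and $E(X)=\la a,X\ra P-\la P,X\ra a$ in $\HH^{n+1}$.

\begin{lemma}\label{L4}
Let $\Sigma$ and $\Sigma'$ be $k$-convex graphs over the same domain, either both radial or both vertical in $\R^{n+1}$, with inner sides $\Omega$ and $\Omega'$. Let $D$ be a relatively compact open subset of the domain. Suppose that $\Sigma$ lies strictly outside $\Omega'$ over $D$, and that $\Sigma$ and $\Sigma'$ meet transversally over $\partial D$. Let $E$ be a translation field with $\la E,\nu\ra>0$ and $\la E,\nu'\ra>0$ over $\partial D$. Then
\[
\int_{\Sigma_D}\sigma_k\la E,\nu\ra\,d\mu_g\ \ge\ \int_{\Sigma'_D}\sigma_k\la E,\nu'\ra\,d\mu_g .
\]
\end{lemma}

\begin{proof}
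On the vector space of pairs $(X,\nu)$ consider the $n$-form
\[
\Theta=\det(a,dX,\dots,dX,d\nu,\dots,d\nu)\quad\text{or}\quad\Theta=\det(a,P,dX,\dots,dX,d\nu,\dots,d\nu)
\]
in the Euclidean and hyperbolic cases, with $k$ entries $d\nu$. It has constant coefficients, so it is exact. Evaluate it on principal directions, where $d\nu(e_i)=\kappa_ie_i$. After multiplication by a fixed nonzero constant, its pullback to any hypersurface is $\sigma_k\la E,\nu\ra\,d\mu_g$.

Let $S$ be the intersection of the two graphs over $\partial D$. It is a convex edge of $\Omega\cap\Omega'$. Let $\mathcal F$ be the set of outer normals along this edge, that is, of pairs $(X,\xi)$ with $X\in S$ and $\xi$ on the shorter arc from $\nu$ to $\nu'$. The normal lift of $\Sigma_D$ has the same boundary as the normal lift of $\Sigma'_D$ together with $\mathcal F$. By Stokes' theorem, the difference of the two integrals in the lemma is
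\[
\int_{\mathcal F}\Theta=\int_S\int\sigma_{k-1}(h_\xi)\la E,\xi\ra\,d\xi\,dS ,
\]
where $h_\xi$ is the second fundamental form of $S$ in the direction $\xi$. This expression, with its sign, is obtained from the tube of radius $t\to0$ about the edge. That tube has area element $(t+O(t^2))\,d\xi\,dS$, one curvature $1/t+O(1)$, and other curvatures tending to the eigenvalues of $h_\xi$.

Now $\xi$ is a nonnegative combination of $\nu$ and $\nu'$. So $\la E,\xi\ra>0$, and $h_\xi$ is a nonnegative combination of $h|_{TS}$ and $h'|_{TS}$. Both lie in $\Gamma_{k-1}$, so $\sigma_{k-1}(h_\xi)>0$.
\end{proof}

\section{$C^1$ estimate}

For $p\in\R^n$ and a symmetric matrix $X$ put
\[
W(p,X)=(1+|p|^2)^{-1/2}\,G X G,\qquad G=(I+p\otimes p)^{-1/2}.
\]
Then $\sigma_k[u]=\sigma_k(W(Du,D^2u))$. The map $W$ is linear and monotone in $X$, and $|W(p,X)-W(q,X)|\le C|p-q||X|$ for bounded $p,q$.

\begin{proof}[Proof of Theorem \ref{T3}]
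Put
\[
\beta=\min\Big\{\frac12,\ \frac{\alpha-n+k}{3n+k}\Big\},\qquad \zeta(t)=\eta(2t-t^{1+\beta}),\qquad K=32\varepsilon .
\]
On $[0,1]$ we have $\zeta(t)\ge\eta t$ and $0<\zeta'\le2\eta\le1$. It suffices to show that
\[
\Psi(x,y)=u(x)-u(y)-\zeta(|x-y|)-K|y|^2\le0\qquad\text{on }\bar B_{1/2}\times\bar B_{1/2},
\]
since we may then take $y=0$.

Suppose that $\Psi$ has a maximum $m>0$ at $(x_0,y_0)$, and let $r=|x_0-y_0|>0$. Then $r\le2\varepsilon/\eta$ and $K|y_0|^2\le\min\{2\varepsilon,r\}$. In particular $|y_0|\le\frac14$, and for small $\varepsilon$ the balls of radius $r$ about $x_0$ and $y_0$ lie in $B_{1/2}$. Let
\[
\delta=\vartheta\eta\,r^{\beta-1},\qquad s=\delta r^2/100,
\]
where $\vartheta=\vartheta(n,k,\beta)\in(0,1)$ will be fixed in Step 2. Then $\delta r\le1$. Since $\beta\le\frac12$, for $\varepsilon$ small in terms of $\vartheta\eta$ we have
\begin{equation}\label{small}
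K\le\delta,\qquad K|y_0|\le\sqrt{Kr}\le\delta r .
\end{equation}
Also $\Psi$ is $3$-Lipschitz in $y$, so
\begin{equation}\label{lip}
\Psi(x_0,y)\ge m-3|y-y_0| .
\end{equation}

By Theorem B there is a $k$-convex $v$ with $\sigma_k[v]=\delta^k$ in $B_s(y_0)$ and $v=u$ on $\partial B_s(y_0)$. On $\bar B_{r/4}(x_0)\times\bar B_s(y_0)$ consider
\[
\tilde\Psi(x,y)=\Psi(x,y)+u(y)-v(y)-\delta|x-x_0|^2-\delta|y-y_0|^2 ,
\]
and let $(x,y)$ be a maximum point.

\medskip
\emph{Step 1: $x$ is an interior point.} From $\tilde\Psi(x,y)\ge\tilde\Psi(x_0,y)$ and \eqref{lip} we get $\delta|x-x_0|^2\le3s$. Hence $|x-x_0|<r/4$.

\medskip
\emph{Step 2: $y$ is a boundary point.} Suppose not. In this step $C$ depends only on $n$. Put
\[
t=|x-y|\in[r/2,\,3r/2],\qquad e=(x-y)/t,\qquad p_0=\zeta'(t)e,\qquad \ell=-\zeta''(t).
\]
Then $\frac\beta2\eta r^{\beta-1}\le\ell\le C/r$. Let $p=Du(x)$, $X=D^2u(x)$, $q=Dv(y)$ and $Y=D^2v(y)$. The first order conditions and \eqref{small} give
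\begin{equation}\label{grad}
|p-p_0|+|q-p_0|\le C\delta r .
\end{equation}
Let $Z=\frac{\zeta'(t)}t(I-e\otimes e)-\ell\,e\otimes e$. The second order condition gives
\begin{equation}\label{hess}
X(\xi,\xi)-Y(\xi',\xi')\le Z(\xi-\xi',\xi-\xi')+2\delta|\xi|^2+4\delta|\xi'|^2
\end{equation}
for all $\xi,\xi'$. Taking $\xi'=0$ we find $X\le\frac4rI$ and $X(e,e)\le-\ell+2\delta$. The graph of $u$ has positive mean curvature and $|p|\le1$, so it follows that $|X|\le C/r$. Taking $\xi=\mathcal R\xi'$, where $\mathcal R$ is the reflection in $e^\perp$, we find
\begin{equation}\label{refl}
Y\ge\mathcal RX\mathcal R+4\ell\,e\otimes e-6\delta I .
\end{equation}

The matrix $A=\mathcal RW(p,X)\mathcal R$ lies in $\Gamma_k$. Since $p_0$ is parallel to $e$, we have $\mathcal RW(p_0,X)\mathcal R=W(p_0,\mathcal RX\mathcal R)$ and $W(p_0,\ell\,e\otimes e)=\ell'e\otimes e$, where $\ell'=\ell(1+|p_0|^2)^{-3/2}\ge\ell/3$. By \eqref{grad}, replacing $p$ or $q$ by $p_0$ changes $W$ by at most $C\delta$ on matrices of norm $C/r$. We apply this to $X$ and to the right side of \eqref{refl}, and obtain
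\[
A(e,e)\le-\ell'+C\delta,\qquad W(q,Y)\ge A+4\ell'e\otimes e-C\delta I .
\]
Now $\delta\le6\vartheta\ell'/\beta$. Fix $\vartheta$ so small that $(C+2)\delta\le\ell'/(2n)$. Lemma \ref{L2} with $a=\ell'/2$ shows that $W(q,Y)-2\delta I\in\Gamma_k$. Hence $\sigma_k[v](y)\ge(2\delta)^k$, a contradiction.

\medskip
\emph{Step 3: integral comparison.} By Step 2, $v(y)=u(y)$ and $|y-y_0|=s$ at the maximum point. So $\tilde\Psi\le m-\delta s^2$ everywhere. Using this at $(x_0,z)$ together with \eqref{lip}, we get
\[
v(z)-u(z)\ge\delta s^2-3|z-y_0|-\delta|z-y_0|^2\ge\tfrac12\delta s^2\qquad\text{if }|z-y_0|\le s':=\tfrac1{10}\delta s^2 .
\]
Choose a regular value $\tau\in(0,\frac12\delta s^2)$ of $v-u$. The set $D=\{u<v-\tau\}$ contains $B_{s'}(y_0)$ and is relatively compact in $B_s(y_0)$. Apply Lemma \ref{L4} to the graphs of $u$ and $v-\tau$, with $E$ the downward unit vector. Here $\la E,\nu\ra\,d\mu_g=dx$, so
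\[
\delta^k|B_{s'}|\le\int_D\sigma_k[v]\,dx\le\int_D\sigma_k[u]\,dx\le\varepsilon s^\alpha\le\varepsilon r^\alpha .
\]
Since $s'=10^{-5}\delta^3r^4$, the left side equals
\[
c(n)(\vartheta\eta)^{3n+k}\,r^{\,n-k+\beta(3n+k)}\ \ge\ c(n)(\vartheta\eta)^{3n+k}\,r^\alpha .
\]
This is impossible for small $\varepsilon$.
\end{proof}

We now transfer the estimate to radial graphs in both spaces. Fix a smooth admissible $\gamma_0$. Choose $\eta_0>0$ so small that $\gamma_0+s$ is defined and admissible for $|s|\le2\eta_0$. We also require that, whenever $\|\gamma-\gamma_0\|_{C^1}\le\eta_0$, the normals of the two graphs on a common ray make an angle at most $\pi/10$. Normals on a ray are compared by parallel transport.

\begin{lemma}\label{L5}
Let $\gamma_j$ be smooth and admissible, with $\|\gamma_j-\gamma_0\|_{C^1}\le\eta_0$ and $\sup_j[F[\gamma_j]]_\alpha<\infty$ for some $\alpha>n-k$. Suppose that $\gamma_j\to\gamma_\infty$ uniformly and that $\gamma_\infty-\gamma_0$ attains its minimum at $\theta_0$. Then for each $\eta>0$ there is a neighborhood of $\theta_0$ on which $|\nabla\gamma_j-\nabla\gamma_0|\le\eta$ for all large $j$.
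\end{lemma}

\begin{proof}
Let $M'$ be the graph of $\gamma_0+\min(\gamma_\infty-\gamma_0)$, and let $P$ be its point over $\theta_0$. Choose coordinates $(x,z)\in\R^n\times\R$ in which $P=(0,1)$ and the outer normal of $M'$ at $P$ is $\partial_z$. We use Cartesian coordinates in $\R^{n+1}$ and the half-space model in $\HH^{n+1}$. Near $P$, for large $j$, the graph of $\gamma_j$ has the form $z=1-u_j(x)$ over a fixed ball, with $|Du_j|\le1$. Moreover $u_j\to u_\infty$ uniformly, $u_\infty(0)=0$, and $u_\infty\le C|x|^2$, because $M'$ touches the limit from inside.

We first check that the $u_j$ are $k$-convex and that
\begin{equation}\label{morrey}
\int_{B_s(y)}\sigma_k[u_j]\,dx\le Cs^{\alpha'},\qquad\alpha'=\min\{\alpha,\,n-k+1\},
\end{equation}
for all balls near the origin. In $\R^{n+1}$ this is immediate. In $\HH^{n+1}$ the Euclidean curvatures $\kappa^E$ and the hyperbolic curvatures $\kappa$ are related by
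\[
z\kappa_i^E=\kappa_i+(1+|Du_j|^2)^{-1/2}.
\]
So $\kappa^E\in\Gamma_k$ and $\sigma_l(\kappa)\le C\sigma_l[u_j]$ for $l\le k$. Expanding $\sigma_k(z\kappa^E)$ gives
\[
\sigma_k[u_j]\le C\sigma_k(\kappa)+C\sum_{l<k}\sigma_l[u_j].
\]
The Euclidean formula \eqref{div}, with $Y$ a cutoff function times $\partial_z$, yields $\int_{B_s}\sigma_l[u_j]\le\frac Cs\int_{B_{2s}}\sigma_{l-1}[u_j]$. By induction $\int_{B_s}\sigma_l[u_j]\le Cs^{n-l}$, and \eqref{morrey} follows.

Next, $\operatorname{div}(a_jDu_j)>0$, where $a_j=(1+|Du_j|^2)^{-1/2}\in[\frac12,1]$. For fixed small $r$ and large $j$, the function $Cr^2-u_j$ is a nonnegative supersolution in $B_{8r}$, and it is at most $2Cr^2$ at the origin. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the mean of $|u_\infty|$ over $B_{4r}$ is $O(r^2)$. Since $u_\infty$ is Lipschitz, $\sup_{B_{2r}}|u_\infty|=o(r)$.

For $|y|<r$, the function $r^{-1}u_j(y+r\,\cdot)$ satisfies \eqref{morrey} in $B_1$ with constant $Cr^{\alpha'-n+k}$. So if $r$ is small and then $j$ is large, Theorem \ref{T3} applies, and $|Du_j|$ is as small as we wish on $B_r$. Thus near $P$ the normals of the graphs of $\gamma_j$ are close to the normal of $M'$. This proves the lemma.
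\end{proof}

\section{Stability above the threshold}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Let $\gamma_0=\gamma_f$, and take $\eta_0$ as above. If the assertion fails, then $\|\gamma_{f_j}-\gamma_0\|_{C^1}\ge\eta$ along a subsequence, for some $\eta\in(0,\eta_0]$. For fixed $j$, the solution with density $(1-\tau)f+\tau f_j$ depends continuously on $\tau\in[0,1]$ in $C^1$, by the estimate and the uniqueness in Theorem A. Replacing $f_j$ by such a combination preserves the hypotheses. So we may assume that $\gamma_j=\gamma_{f_j}$ satisfies
\begin{equation}\label{exact}
\|\gamma_j-\gamma_0\|_{C^1}=\eta ,
\end{equation}
and that $\gamma_j\to\gamma_\infty$ uniformly. Let $\nu_j$ be the normal of the graph of $\gamma_j$.

\medskip
\emph{Step 1: $\gamma_\infty\le\gamma_0$.} Suppose that $\gamma_\infty-\gamma_0$ has a maximum $m>0$ at $\theta_0$. Near $\theta_0$ let
\[
\psi=\gamma_0+m+\delta\operatorname{dist}(\cdot,\theta_0)^2 .
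\]
Let $E$ be the translation field that equals the normal of the graph of $\psi$ at its point over $\theta_0$. Fix $\lambda>0$ with $(1-\lambda)e^{m/2}>1+\lambda$. By \eqref{shift} we can choose $\delta>0$, a ball $B$ about $\theta_0$ of radius $R$, and $s_0\in(0,\delta R^2)$, so that the following hold over $B$ for $0\le s\le s_0$ and large $j$:
\[
\psi-s\text{ is admissible},\quad F[\psi-s]\ge e^{m/2}f,\quad\la E,\nu_{\psi-s}\ra\ge1-\lambda,\quad0<\la E,\nu_j\ra\le1+\lambda .
\]
For large $j$, the sets $D=\{\theta\in B:\gamma_j>\psi-s\}$ are relatively compact in $B$. For almost every $s$, Lemma \ref{L4} gives
\[
(1+\lambda)\int_Df_j\,d\theta\ge(1-\lambda)e^{m/2}\int_Df\,d\theta .
\]
Integrate over $s\in(0,s_0)$. With $\chi_j=\min\{(\gamma_j-\psi+s_0)_+,\,s_0\}$ on $B$, we obtain
\[
(1+\lambda)\int\chi_jf_j\,d\theta\ge(1-\lambda)e^{m/2}\int\chi_jf\,d\theta .
\]
The $\chi_j$ converge uniformly to a continuous $\chi\ge0$ with compact support in $B$ and $\chi(\theta_0)=s_0$. Both integrals therefore tend to $\int\chi f>0$, which contradicts the choice of $\lambda$.

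\medskip
\emph{Step 2: $\gamma_\infty\ge\gamma_0$.} Suppose that $\gamma_\infty-\gamma_0$ has a minimum $-m<0$ at $\theta_0$. Let $\psi=\gamma_0-m-\delta\operatorname{dist}(\cdot,\theta_0)^2$, and define $E$ and $\lambda$ as before. This time we choose $\delta$, $B$ and $s_0$ so that
\[
\psi+s\text{ is admissible},\quad F[\psi+s]\le e^{-m/2}f,\quad0<\la E,\nu_{\psi+s}\ra\le1+\lambda,\quad\la E,\nu_j\ra\ge1-\lambda .
\]
The last inequality comes from Lemma \ref{L5}. On $D=\{\theta\in B:\gamma_j<\psi+s\}$, Lemma \ref{L4} with the roles of the two graphs exchanged gives
\[
(1+\lambda)e^{-m/2}\int_Df\,d\theta\ge(1-\lambda)\int_Df_j\,d\theta .
\]
Integrating in $s$ and letting $j\to\infty$ gives a contradiction as in Step 1.

\medskip
\emph{Step 3.} We now have $\gamma_\infty=\gamma_0$, so Lemma \ref{L5} applies at every point of $S^n$. By compactness, $\gamma_j\to\gamma_0$ in $C^1$. This contradicts \eqref{exact}.
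\end{proof}

\section{Instability at the threshold}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Let $\gamma_0=\gamma_{f_0}$ and $\hat g_0=g_{S^n}+d\gamma_0\otimes d\gamma_0$. In this section balls and distances refer to $\hat g_0$, and constants $c,C,C_i$ depend only on $n$, $k$, $f_0$ and $f$. We first fix a large number $A$ and then let $R\to0$. Define $\epsilon$ by
\begin{equation}\label{crit}
\epsilon^{n-k}=R^n/A .
\end{equation}
Note that $\epsilon/R\to0$.

\medskip
\emph{Step 1: the data.} Choose a maximal $2R$-separated set $\{\theta_i\}\subset S^n$. Move the mass of $(f-f_0)\,d\theta$ in the Voronoi cell of $\theta_i$ into a smooth bump supported in $B_\epsilon(\theta_i)$, of height at most $CR^n\epsilon^{-n}=CA\epsilon^{-k}$. Let $f_R$ be $f_0$ plus the sum of the bumps. Then $f_R\wk f$. The mass of the bumps in a ball of radius $r$ is at most
\[
CA\epsilon^{-k}r^n\ \ (r\le\epsilon),\qquad CA\epsilon^{n-k}\ \ (\epsilon\le r\le R),\qquad Cr^n\ \ (r\ge R).
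\]
Hence $[f_R]_{n-k}\le CA$. By Lemma \ref{L3}, $\gamma_{f_R}\ge\gamma_0$. We shall prove that
\begin{equation}\label{upper}
\gamma_{f_R}\le\gamma_0+CA^{-1/k}+o(1)\qquad\text{as }R\to0,
\end{equation}
which gives the theorem when $A$ is large.

\medskip
\emph{Step 2: the barrier.} Put $b=(n-k)/k$ and $L=C_3A$. Define a continuous function $\psi$ on $[0,R]$ as follows:
\[
\begin{array}{lll}
\text{(I)}&\psi=Lr/\epsilon&\text{on }[0,\epsilon],\\[2pt]
\text{(II)}&r\psi'=-c_0\psi(1+\psi^2)&\text{on }[\epsilon,r_1],\text{ where }\psi(r_1)=\tau,\\[2pt]
\text{(III)}&r\psi'=-\big(b-C_1(\psi+r)\big)\psi&\text{on }[r_1,R].
\end{array}
\]
The constants $c_0,C_1,C_3$ are chosen below. Then $\tau\in(0,1)$ is chosen so that $C_1(\tau+R)\le b/2$ for small $R$.

Since $\int_\tau^\infty d\psi/(\psi(1+\psi^2))<\infty$, we have $r_1\le C\epsilon$ with $C$ independent of $L$. In (III) we first get $\psi\le\tau(r_1/r)^{b/2}$. So $\int_{r_1}^R(\psi+r)\,dr/r\le C$, and integrating the equation again gives $\psi\le C(\epsilon/r)^b$. By \eqref{crit},
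\begin{equation}\label{tail}
\psi/r+|\psi'|\le C\epsilon^bR^{-b-1}=CA^{-1/k}\qquad\text{on }[R/2,R].
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Put $w(r)=\int_r^R\psi(s)\chi(s/R)\,ds$. Then $0\le w\le Lr_1+\tau R=o(1)$. Let $\gamma_1=\gamma_0+C_2A^{-1/k}$, and define
\[
\bar\gamma=\gamma_1+w(r)\quad\text{on }B_R(\theta_i),\ r=\operatorname{dist}(\cdot,\theta_i),\qquad\bar\gamma=\gamma_1\quad\text{elsewhere}.
\]
The balls $B_R(\theta_i)$ are disjoint, and $\bar\gamma$ is $C^1$ and piecewise $C^2$. By Lemma \ref{L3}, \eqref{upper} will follow once we show that $\bar\gamma$ is admissible and $F[\bar\gamma]\ge f_R$.

\medskip
\emph{Step 3: verification.} Where $r\le R/2$ we have
\begin{equation}\label{radial}
-\nabla^2w=\frac\psi r\,(\hat g_0-dr^2)+\psi'\,dr^2+O(\psi).
\end{equation}
Let $\hat g=g_{S^n}+d\bar\gamma\otimes d\bar\gamma$. Since $d\bar\gamma=d\gamma_0-\psi\,dr$, we have
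\[
\hat g\ge c\hat g_0,\qquad\hat g=\hat g_0\text{ on }\ker dr,\qquad(1+\psi^2)\,dr^2\le C\hat g,\qquad\omega\le C(1+\psi).
\]
By the min-max principle, the matrix $Q$ of $\hat g_0-dr^2$ with respect to $\hat g$ is nonnegative and has $n-1$ eigenvalues at least $1$. Because $k\le n-1$, there is $s_1=s_1(n,k)>0$ such that $Q-s_1I\in\Gamma_k$ and $\sigma_k(Q-s_1I)\ge c$.

\emph{Region (I).} By \eqref{radial}, $B[\bar\gamma]\ge\frac L\epsilon(Q-C\epsilon I)$. So $\bar\gamma$ is admissible for small $R$, and
\[
F[\bar\gamma]\ge cL^{1-k}(L/\epsilon)^k=cL\epsilon^{-k}\ge f_R
\]
if $C_3$ is large. Outside this region $f_R=f_0$.

\emph{Region (II).} Here $\psi\ge\tau$ and $r\le C\epsilon$, so
\[
B[\bar\gamma]\ge\frac\psi r\big(Q-(Cc_0+o(1))I\big).
\]
Choose $c_0$ with $Cc_0<s_1$. Then $\bar\gamma$ is admissible and $F[\bar\gamma]\ge cr^{-k}\ge f_0$ for small $R$.

\emph{Region (III), $r\le R/2$.} Here $\hat g=\hat g_0+O(\psi)$. Take a $\hat g_0$-orthonormal frame whose last vector is $\partial_r$, and a $\hat g$-orthonormal frame within $O(\psi)$ of it. Let $b'=b-C_1(\psi+r)\in[b/2,b]$. By \eqref{radial},
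\[
B[\bar\gamma]\ge B[\gamma_1]+\frac\psi r\Big(\diag(1,\dots,1,-b')-C(\psi+r)I\Big),
\]
with $C$ independent of $C_1$. For $0\le s<1$, the matrix $\diag(1,\dots,1,-b')-sI$ lies in $\Gamma_k$ exactly when $b'+s<b(1-s)$. Given $C'$, take $C_1>(1+b)(C+C')$ and $s=(C+C')(\psi+r)$. It follows that
\[
B[\bar\gamma]-B[\gamma_1]-C'\psi I\in\Gamma_k .
\]
So $\bar\gamma$ is admissible and $\sigma_k^{1/k}(B[\bar\gamma])\ge\sigma_k^{1/k}(B[\gamma_1])+C'\psi$. In passing from $\gamma_1$ to $\bar\gamma$, the factor $\omega$ in \eqref{eq} changes by $O(\psi)$ and $\phi$ increases. For $C'$ large we conclude that $F[\bar\gamma]\ge F[\gamma_1]\ge f_0$.

\emph{The remaining points.} By \eqref{tail}, the function $\bar\gamma-\gamma_1$ and its first two derivatives are bounded there by $CA^{-1/k}$. For large $A$ it follows that $\bar\gamma$ is admissible. By \eqref{shift},
\[
F[\bar\gamma]\ge(1+C_2A^{-1/k})f_0-CA^{-1/k}\ge f_0
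\]
if $C_2$ is large. This completes the proof.
\end{proof}

\section{Limits of curvature measures}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (ii), and let $f_0$ be the density of $C_{n-k}(M,\cdot)$. Then $\mu$ is a weak limit of smooth densities $f\ge f_0$. Apply Theorem \ref{T1}(b) to these densities with $\varepsilon\to0$, and take a diagonal sequence. This gives (i).

Now assume (i). Let $d$ be the signed distance to $M$, positive outside, on a thin tubular neighborhood $U$. Put $Z=\bar\nabla d$ and $Q=\bar\nabla^2d$. For large $j$ we have $M_j\subset U$. On $M_j$ let $t=\la Z,\nu\ra$. Then
\[
|\nabla d|^2=1-t^2,\qquad\nabla^2d=Q-t\,h,\qquad\nabla t=h\nabla d+(Q\nu)^\top .
\]
Since $\la\nu,\partial_\rho\ra>0$ and $\la Z,\partial_\rho\ra$ has a positive lower bound on $U$, there is $c>0$ with $t\ge-1+c$. The integrals below are over $M_j$.

The total masses $\int\sigma_k$ are bounded. Formula \eqref{div} with $Y=\phi\,\partial_\rho$, for which $\bar\nabla Y=\phi' I$, gives $\int\sigma_{l-1}\le C\int\sigma_l$. So $\int\sigma_l\le C$ for $0\le l\le k$.

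\medskip
\emph{Step 1: for $l<k$,}
\begin{equation}\label{tilt}
\int\sigma_l\,|\nu-Z|\to0 .
\end{equation}
By the Cauchy--Schwarz inequality it is enough to show that $\int\sigma_l(1-t)\to0$. Integrating $\operatorname{div}(d\,T_l\nabla d)$, we find
\begin{equation}\label{energy}
\int T_l(\nabla d,\nabla d)=\int d\,\big((l+1)t\sigma_{l+1}-T_l:Q\big)\le C\sup_{M_j}|d|\to0 .
\end{equation}
For $l=0$ this suffices, as $1-t^2\ge c(1-t)$.

For $l\ge1$ let $G(t)=1-e^{a(1-t)}$ with $a\ge\max\{1,(l+2)/c\}$. Integrate $\operatorname{div}(G(t)T_{l-1}\nabla d)$ and use $T_{l-1}h=\sigma_lI-T_l$. This gives
\[
\int\sigma_l\big[(1-t^2)G'-ltG\big]=\int G'\,T_l(\nabla d,\nabla d)-\int G'\,T_{l-1}\big((Q\nu)^\top,\nabla d\big)-\int G\,T_{l-1}:Q .
\]
The bracket is at least $a(1-t^2)$ for $0\le t\le1$, and at least $ac-l\ge2$ for $-1+c\le t\le0$. So it is at least $1-t$. The first term on the right tends to zero by \eqref{energy}. Since $|G|+|\nabla d|\le C|\nu-Z|$, the other two are bounded by $C\int\sigma_{l-1}|\nu-Z|$. Thus \eqref{tilt} follows by induction.

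\medskip
\emph{Step 2: forms of order less than $k$ converge.} Use linear coordinates for $X$ and $\nu$ in $\R^{n+1}$, or in Minkowski space. A \emph{form of order $l$} is a finite sum of terms
\[
\Xi=a(X,\nu)\,dX^I\wedge d\nu^J,\qquad|I|=n-l,\quad|J|=l,
\]
with $a$ smooth on the unit tangent bundle of $U$. We claim that $\int_{M_j}\Xi\to\int_M\Xi$ for $l<k$.

By Lemma \ref{L1}, the pullback of $dX^I\wedge d\nu^J$ is bounded by $C\sigma_l\,d\mu_g$. So by \eqref{tilt} we may replace $a(X,\nu)$ by $a(X,Z(X))$. For $l=0$ the result is an $n$-form on $U$, and the claim follows from Stokes' theorem, because the volume between $M_j$ and $M$ tends to zero.

For $l\ge1$ write one factor as $d\nu^p=dZ^p+d(\nu^p-Z^p)$. The first part gives a form of order $l-1$, which converges by induction. The second part vanishes on $M$. On $M_j$, after an integration by parts, its integral is bounded by $C\int\sigma_{l-1}|\nu-Z|\to0$. This proves the claim.

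\medskip
\emph{Step 3: conclusion.} Let $\varphi\in C^\infty(S^n)$, extended to be constant along rays, and let $Y$ be a vector field on $U$. Then $\varphi\sigma_l\,d\mu_g$ and $T_l:\bar\nabla Y\,d\mu_g$ are pullbacks of forms of order $l$. Indeed, $\sigma_l\,d\mu_g$ and $T_l:\bar\nabla Y\,d\mu_g$ are the coefficients of $\lambda^l$ and $s\lambda^l$ in the ambient volume form evaluated on $\nu$ and $n$ copies of $dX+\lambda\,d\nu+s\bar\nabla_{dX}Y$, up to a constant factor.

Step 2 therefore gives the convergence of $C_{n-l}(M_j,\cdot)$ for $l<k$. Taking $Y=\varphi Z$ in \eqref{div}, with $l=k$, it also gives
\[
\int_{M_j}\varphi\,t\,\sigma_k\,d\mu_g\to\int_M\varphi\,\sigma_k\,d\mu_g .
\]
Hence, for $\varphi\ge0$,
\[
\int_{S^n}\varphi\,d\mu-\int_M\varphi\,\sigma_k\,d\mu_g=\lim_{j\to\infty}\int_{M_j}\varphi\,(1-t)\,\sigma_k\,d\mu_g\ge0 .
\]
This is (ii).
\end{proof}

\end{document}
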